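\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{res}{Result}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\a{\mathfrak a}
\def\m{\mathfrak m}
\def\wt{\widetilde}
\def\ep{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\title[Eisenstein cohomology by a count of signs]{The Eisenstein Cohomology of Odd Orthogonal Groups by a Count of Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gotsbacher and Grobner on the Eisenstein cohomology classes of split $SO_{2n+1}/\Q$ attached to generic cuspidal representations of maximal Levi subgroups. One count of signs replaces the enumeration of Kostant representatives, and no classification of cohomological representations is used. All maximal parabolic subgroups are treated at once, and one of the degree bounds is improved.
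\end{abstract}
\maketitle

\section*{Introduction}
Let $G=SO_{2n+1}$ be split over $\Q$, and let $P=LN$ be the standard maximal parabolic subgroup with $L\cong GL_k\times SO_{2(n-k)+1}$. A cohomological, globally generic, cuspidal representation $\sigma\otimes\tau$ of $L(\A)$ yields classes in the automorphic cohomology of $G$ through the values or residues of its Eisenstein series. These are taken at a point $\Lambda_w$ prescribed by a Kostant representative $w$. Gotsbacher and Grobner \cite{GG} found the conditions which a residue imposes on $\Lambda_w$, $\sigma$ and $\tau$, and they bounded the degrees of the classes. We reprove their theorem in the following form (see Theorems \ref{main} and \ref{regular}).

\begin{res}
Let $\alpha$ be the restriction to the centre of $L$ of the simple root in $N$, and put $q_0=\frac12(n^2+n)$. For a residual class of degree $q'$, one of the following holds.
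\begin{enumerate}
\item $\Lambda_w=\frac k2\alpha$, $\sigma$ is self-dual, $L(\frac12,\sigma\times\tau)\neq0$, and
$$q_0-\lceil k/2\rceil\le q'\le q_0-1.$$
If $k$ is even and $\sigma$ has trivial central character, then $k\ge4$ and $\sigma$ is the weak lift of a globally generic cuspidal representation of $SO_k(\A)$.
\item $\Lambda_w=k\alpha$, $k<n$ is even, $\sigma$ is self-dual, $L(s,\sigma\times\tau)$ has a pole at $s=1$, and
$$q_0-k\le q'\le q_0-k/2-1.$$
\end{enumerate}
For all other data the Eisenstein series are holomorphic at $\Lambda_w$. The degrees of regular classes satisfy the bounds of Theorem \ref{regular}.
\end{res}

The upper bound in (2) is $q_0-1$ in \cite{GG}. The proof given there parametrizes all Kostant representatives, computes their lengths and highest weights, and solves the self-duality equations at the two points. This produces two families of solutions at the first point and four at the second. It also identifies $\sigma_\infty$ and $\tau_\infty$ through the classifications of Speh and of Vogan and Zuckerman, together with Gelfand--Kirillov dimensions. We need none of these steps. The degree depends on $w$ only through its length, and the length can be read off from the infinitesimal character.

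The paper is organized as follows.

Section 1 fixes the setting. Section 2 writes $2\ell(w)-\dim N$ as a sum of signs over the roots in $N$. At the two relevant points all terms cancel, except those of the roots orthogonal to the infinitesimal character of $\sigma_\infty\otimes\tau_\infty$.

Section 3 obtains the symmetry behind this cancellation, and the temperedness of both $\sigma_\infty$ and $\tau_\infty$, from a single lemma on $GL_m$.

Section 4 locates the poles, and sections 5 and 6 draw the conclusions for residual and regular classes.

We quote the vanishing range for tempered representations, Rankin--Selberg theory for general linear groups, the lift of generic representations and its converse, and the holomorphy of normalized intertwining operators. Each is stated where it is used. The analytic results on this list are deep, but they also underlie \cite[\S4]{GG}. Arthur's classification is not used.

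Several ideas are borrowed. Counting the inversions of a Kostant representative in pairs of roots goes back at least to Saper \cite[Lemma 17.6]{Sap}; compare the length estimates of Li and Schwermer \cite{LS}. The work closest to section 2 is that of HosseiniJafari \cite{HJ}, who uses a graded count of this kind to study critical values. Lemma \ref{count} is an instance of that method, and what we add is its evaluation at the poles. Lemma \ref{pure} is a form of Clozel's purity lemma \cite[Lemme 4.9]{Clo}. Half-integrality of the evaluation points for split classical groups is due to Grbac and Schwermer \cite{GS14}. Section 4 follows Kim \cite{Kim}, as does \cite{GG}. For related results see \cite{GS11} on symplectic groups, \cite{Mun} on Levi subgroups with discrete series, and \cite{Gro26} on unitary groups, where the pole at $s=1$ is likewise described by a cuspidal summand of the lift.

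\subsection*{Notation and Conventions}
Throughout, $n\ge3$, $1\le k\le n$ and $l=n-k$. We write $P=MAN$ for the Langlands decomposition, so that $M(\R)=SL_k^\pm(\R)\times SO(l+1,l)$. Lie algebras of real groups are denoted by gothic letters, and $K\subset G(\R)$ and $K_M=K\cap M(\R)$ are maximal compact subgroups.

The simple roots are $\ep_1-\ep_2,\dots,\ep_{n-1}-\ep_n,\ep_n$, and $\rho=(n-\frac12,\dots,\frac12)$. The $k$-th simple root restricts on $\a$ to $\alpha=\frac1k(\ep_1+\dots+\ep_k)$. The set $W^P$ of Kostant representatives consists of the Weyl group elements $w$ for which $w^{-1}$ keeps the positive roots of $L$ positive. Their length is denoted $\ell(w)$. We fix an irreducible algebraic representation $E$ of $G$, of highest weight $\lambda\in\Z^n$, and put
$$q_0=\tfrac12\dim G(\R)/K=\tfrac12(n^2+n),\qquad c=\lceil k/2\rceil .$$
All $L$-functions are complete, with Shahidi's local factors. If $k=n$, then $\tau$ is absent and $L(s,\sigma\times\tau)=1$.

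\section{Eisenstein series and cohomology}

\subsection{Classes of type $(\pi,w)$}
Let $\wt\pi=\sigma\otimes\tau$ be a globally generic, unitary, cuspidal automorphic representation of $L(\A)$, trivial on $A(\R)^\circ$. Let $\pi=\chi\wt\pi$, where $\chi$ is a character of $A(\R)^\circ$ with $d\chi$ in the closed positive chamber. For $f$ in the induced space $\mathrm I_{P,\wt\pi}$, we denote by $E_P(f,s)$ the Eisenstein series at $\Lambda=ks\alpha$. It corresponds to normalized induction from $\sigma|\det|^s\otimes\tau$. We use this coordinate for $k=n$ as well.

Let $S_\chi(\a^*)$ be the module of derivatives in $\Lambda$ at $d\chi$. The space $H^q(\g,K,\mathrm I_{P,\wt\pi}\otimes S_\chi(\a^*)\otimes E)$ is a direct sum indexed by Kostant representatives \cite[pp.~256--257]{Fra}. A non-zero element of the summand of $w$ is called a \emph{class of type $(\pi,w)$} and degree $q$. Such a class exists only if
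\begin{equation}\label{type}
d\chi=\Lambda_w:=-w(\lambda+\rho)|_{\a}
\quad\text{and}\quad
H^{q-\ell(w)}(\m,K_M,\wt\pi_\infty\otimes F_w)\ne0 .
\end{equation}
Here $F_w$ is the restriction to $M$ of the irreducible representation of $L$ with highest weight $w(\lambda+\rho)-\rho$. From now on we fix a class $[\beta]$ of type $(\pi,w)$ and degree $q$.

\subsection{Regular and residual classes}\label{classes}
Suppose that the Eisenstein map sends the elements in the image of $\beta$ to the values at $\Lambda_w$ of Eisenstein series holomorphic there. Then it sends $[\beta]$ to a non-zero automorphic cohomology class of degree $q$, called \emph{regular} \cite[Thm.~4.11]{Sch}. If these series have a pole at $\Lambda_w$, the \emph{residual} class considered in \cite{GG} is the one given by the construction of \cite[Thm.~2.1]{Gro10}. Its degree is
\begin{equation}\label{qprime}
q'=q+\dim N-2\ell(w).
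\end{equation}
Our task is to decide when there is a pole, and to bound $q$ and $q'$.

\section{Maximal parabolic subgroups and Kostant data}

\subsection{}
Define real numbers $s_w$, $x_i$, $y_j$ by
\begin{equation}\label{coord}
-w(\lambda+\rho)=(x_1+s_w,\dots,x_k+s_w,\ y_1,\dots,y_l),\qquad x_1+\dots+x_k=0 .
\end{equation}
Then $\Lambda_w=ks_w\alpha$ and $s_w\ge0$. The entries of this vector lie in $\frac12+\Z$ and have distinct absolute values, since this is true of $\lambda+\rho$. Hence the sets
$$X=\{x_1,\dots,x_k\},\qquad Y=\{\pm y_1,\dots,\pm y_l\}$$
have $k$ and $2l$ elements. In this section we assume that $X=-X$. This is proved, independently, in Proposition \ref{levi}.

\begin{lem}\label{count}
The number $2s_w$ is a positive integer, and
\begin{align*}
2\ell(w)-\dim N={}&\#\{(x,y)\in X\times Y:\ |x+y|<s_w\}\\
&+\#\{(x,x')\in X\times X:\ x\le x',\ |x+x'|<2s_w\}.
\end{align*}
\end{lem}

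\begin{proof}
The coroots of the roots in $N$ are $\ep_i\pm\ep_{k+j}$ with $i\le k$, $j\le l$, and $\ep_i+\ep_{i'}$ with $i\le i'\le k$. On them the vector \eqref{coord} takes the values
\begin{equation}\label{values}
x+y+s_w\quad(x\in X,\ y\in Y),\qquad x+x'+2s_w\quad(x\le x'\text{ in }X).
\end{equation}
These are non-zero integers, because $\lambda+\rho$ is regular and integral. Taking $x'=-x$ gives the first claim.

The value belonging to a root $\gamma$ is positive exactly when $w^{-1}\gamma<0$. As $w\in W^P$, this happens for $\ell(w)$ of the roots in $N$. So $2\ell(w)-\dim N$ is the sum of the signs of the numbers \eqref{values}. Each of the families $(x+y)$ and $(x+x')$ is stable under negation, multiplicities included. Write a member of \eqref{values} as $u+t$, with $t=s_w$ or $t=2s_w$ respectively. Without changing the sum, we may then replace its sign by
$$\tfrac12\bigl(\sgn(u+t)+\sgn(-u+t)\bigr).$$
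This is $1$ if $|u|<t$ and $0$ if $|u|>t$. The case $|u|=t$ does not occur, since $u+t$ and $-u+t$ are both non-zero.
\end{proof}

\subsection{}
We evaluate the count in two situations.

\begin{prop}\label{length}
\leavevmode
\begin{enumerate}
\item If $s_w=\frac12$, then $2\ell(w)-\dim N=c$.
\item If $s_w=1$ and $X\subseteq Y$, then $k=2c$ and $2\ell(w)-\dim N=3c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{values}, $x+y\in\frac12+\Z$ and $x+x'\in\Z$. So Lemma \ref{count} counts only the pairs $(x,-x)\in X\times X$ with $x\le0$. There are $c$ of them.

(2) As $0\notin Y$, the symmetric set $X$ has even cardinality. By \eqref{values} and symmetry, every sum $x+y$ is an integer different from $\pm1$. Since $X\subseteq Y$, the same holds for every sum $x+x'$. So only vanishing sums are counted. There are $k$ of the first kind and $c$ of the second.
\end{proof}

\section{Cuspidal representations at the real place}

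\subsection{}
Let $\Sigma$ be a unitary cuspidal representation of $GL_m(\A)$. The Langlands parameter of $\Sigma_\infty$ restricts on $\C^\times$ to a sum of characters $z^{p_i}\bar z^{p_i'}$. Here $(p_i)$ is the infinitesimal character and $(p_i')$ is a permutation of it. Since $\Sigma_\infty$ is unitary and generic, it satisfies the Jacquet--Shalika bound $|\mathrm{Re}(p_i+p'_i)|<1$; see \cite{JS} and \cite[Appendix]{RS}.

\begin{lem}\label{pure}
If the $p_i$ are real and congruent to each other modulo $\Z$, then $\Sigma_\infty$ is tempered and $(-p_i)$ is a permutation of $(p_i)$.
\end{lem}

\begin{proof}
By unitarity, the parameter is isomorphic to its conjugate dual. It therefore contains $z^{-p'_i}\bar z^{-p_i}$, so $-p_i'=p_j$ for some $j$. Thus $p_i+p_i'=p_i-p_j$ is an integer of absolute value less than $1$. Hence $p_i'=-p_i$ for all $i$, which gives the symmetry and shows that the parameter is bounded.
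\end{proof}

\subsection{}
To apply the lemma to $\tau$, we use its lift to $GL_{2l}$, which is needed for the poles in any case.

\begin{thm}[{\cite[\S7]{CKPSS}, \cite{GRS01}}]\label{lift}
Let $\tau$ be a globally generic cuspidal representation of $SO_{2l+1}(\A)$. There are pairwise non-isomorphic, self-dual, unitary cuspidal representations $\Pi_i$ of $GL_{m_i}(\A)$, with $\sum m_i=2l$, having the following properties. The parameter of $\tau_\infty$, viewed in $GL_{2l}(\C)$, is the sum of the parameters of the $\Pi_{i,\infty}$. For every unitary cuspidal representation $\sigma$ of $GL_k(\A)$,
$$L(s,\sigma\times\tau)=\prod_iL(s,\sigma\times\Pi_i).$$
\end{thm}

For $l=0$ the family $(\Pi_i)$ is empty. We also recall from \cite[III, Prop.~5.3]{BW} that a tempered representation of $M(\R)$ can have cohomology with finite-dimensional coefficients only in the degrees
\begin{equation}\label{BW}
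\tfrac12(d-\delta)+j,\qquad j=0,\dots,\delta,
\end{equation}
where $d=\dim M(\R)/K_M$ and $\delta=\rk M(\R)-\rk K_M$. Disconnectedness is harmless here, as $(\m,K_M)$-cohomology embeds in $(\m,K_M^\circ)$-cohomology.

\begin{prop}\label{levi}
We have $X=-X$. If $\sigma$ is one of the $\Pi_i$, then $X\subseteq Y$. Moreover,
\begin{equation}\label{degree}
q-\ell(w)=q_0-\tfrac12(\dim N+c)+j\quad\text{for some } j\in\{0,\dots,c-1\}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{type} and Wigner's lemma \cite[I, Thm.~5.3]{BW}, the restriction of $\wt\pi_\infty$ to $M(\R)$ has the infinitesimal character of the dual of $F_w$. As $\wt\pi$ is trivial on $A(\R)^\circ$, the infinitesimal character of $\wt\pi_\infty$ is $(x_1,\dots,x_k,y_1,\dots,y_l)$. So $X$ is the infinitesimal character of $\sigma_\infty$, and $Y$ is the union of those of the $\Pi_{i,\infty}$. This proves the second claim.

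Both $X+s_w$ and $Y$ lie in $\frac12+\Z$, so Lemma \ref{pure} applies to $\sigma$ and to every $\Pi_i$. It shows that $X=-X$ and that $\sigma_\infty$ and $\tau_\infty$ have bounded parameters. Hence $\wt\pi_\infty$ is tempered, and $q-\ell(w)$ is one of the degrees \eqref{BW}. Finally, $\delta=k-1-\lfloor k/2\rfloor=c-1$, and the decomposition $G(\R)=P(\R)K$ gives $2q_0=d+1+\dim N$.
\end{proof}

\section{Poles at the evaluation points}

\subsection{}\label{facts}
We use the following standard facts at real points $s>0$.
\begin{enumerate}
\item[(A)] The family $E_P(f,s)$ has the same poles as the intertwining operator $M(s)$ in its constant term \cite[IV.1]{MW95}. Up to $\ep$-factors, $M(s)=r(s)\bigotimes_vN_v(s)$, where
$$r(s)=\frac{L(s,\sigma\times\tau)\,L(2s,\sigma,\Sym^2)}{L(1+s,\sigma\times\tau)\,L(1+2s,\sigma,\Sym^2)}.$$
The normalized local operators $N_v(s)$ are holomorphic and non-zero; see \cite[Prop.~4.1]{Kim} and \cite[Thm.~11.1]{CKPSS}.
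\item[(B)] For a unitary cuspidal representation $\Sigma$ of $GL_m(\A)$, the function $L(s,\sigma\times\Sigma)$ has no zero with $s\ge1$. It is holomorphic, except for a simple pole at $s=1$ when $\Sigma$ is dual to $\sigma$. See \cite{JS}, \cite{Sh81} and \cite[Appendice]{MW89}.
\item[(C)] One has $L(s,\sigma\times\sigma)=L(s,\sigma,\Sym^2)L(s,\sigma,\wedge^2)$, and neither factor has a zero with $s\ge1$ \cite{Sh92,Sh97}.
\end{enumerate}
By (B) and (C), $L(s,\sigma,\Sym^2)$ is finite for $s>1$ and has at most a simple pole at $s=1$. If this pole is present, then $\sigma$ is self-dual and $L(1,\sigma,\wedge^2)$ is finite.

\subsection{}
Lemma \ref{count} shows that $s_w\in\{\frac12,1,\frac32,\dots\}$, so no other points need attention.

\begin{prop}\label{poles}
Some $E_P(f,s)$ has a pole at $s_w$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $s_w=\frac12$, $L(s,\sigma,\Sym^2)$ has a pole at $s=1$, and $L(\frac12,\sigma\times\tau)\ne0$;
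\item[(b)] $s_w=1$ and $\sigma$ is one of the $\Pi_i$.
\end{enumerate}
In both cases the pole of $r(s)$ at $s_w$ is simple.
\end{prop}

\begin{proof}
By Theorem \ref{lift} and (B), $L(s,\sigma\times\tau)$ has no zero with $s\ge1$. Its only possible pole with $s>0$ is a simple one at $s=1$, present exactly when $\sigma$ is one of the $\Pi_i$. Thus the denominator of $r(s)$ is finite and non-zero at $s_w$, and we may look at the numerator alone. For $s_w>1$ it is finite. At $s_w=1$ its second factor is finite and non-zero, which gives (b). At $s_w=\frac12$ its first factor is finite and its second has at most a simple pole, which gives (a).
\end{proof}

\section{Residual classes}

\subsection{}
The clause about $SO_k$ is a translation of the symmetric square pole by automorphic descent \cite{GRS11}, \cite[\S7]{CKPSS}. This says: if $k\ge4$ is even, the central character $\omega_\sigma$ is trivial, and $L(s,\sigma,\Sym^2)$ has a pole at $s=1$, then $\sigma$ is the weak lift of a globally generic cuspidal representation of split $SO_k(\A)$. One may use the partial or the complete $L$-function here, since the local factors are finite and non-zero at $s=1$.

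The next theorem contains both theorems of \cite[\S5]{GG}.

\begin{thm}\label{main}
Let $1\le k\le n$, and let $[\beta]$ be a class of type $(\pi,w)$, with $\wt\pi=\sigma\otimes\tau$ globally generic. Suppose that some Eisenstein series attached to $\wt\pi$ has a pole at $\Lambda_w$. Let $q'$ be the residual degree \eqref{qprime}. Then one of the following holds.
\begin{enumerate}
\item[(a)] $d\chi=\Lambda_w=\frac k2\alpha$, $\sigma$ is self-dual, $L(\frac12,\sigma\times\tau)\ne0$, and
$$\tfrac12(n^2+n)-\lceil\tfrac k2\rceil\le q'\le\tfrac12(n^2+n)-1 .$$
If $k$ is even and $\omega_\sigma$ is trivial, then $k\ge4$ and $\sigma$ is the weak lift of a globally generic cuspidal representation of $SO_k(\A)$.
\item[(b)] $d\chi=\Lambda_w=k\alpha$, $k<n$ is even, $\sigma$ is self-dual, $L(s,\sigma\times\tau)$ has a pole at $s=1$, and
$$\tfrac12(n^2+n)-k\le q'\le\tfrac12(n^2+n)-\tfrac k2-1 .$$
\end{enumerate}
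\end{thm}

\begin{proof}
Put $D=2\ell(w)-\dim N$. By \eqref{qprime} and \eqref{degree},
$$q'=q_0-\tfrac12(c+D)+j,\qquad 0\le j\le c-1 .$$

Suppose that case (a) of Proposition \ref{poles} holds. Then $D=c$ by Proposition \ref{length}, so $q'=q_0-c+j$. By section \ref{facts}, $\sigma$ is self-dual and $L(1,\sigma,\wedge^2)$ is finite. For $k=2$ the exterior square $L$-function is $L(s,\omega_\sigma)$, so in that case $\omega_\sigma$ is non-trivial. For even $k\ge4$ and trivial $\omega_\sigma$, descent applies.

Suppose that case (b) holds, so that $\sigma$ is one of the $\Pi_i$. Then $l>0$, $\sigma$ is self-dual, and $L(s,\sigma\times\tau)$ has a pole at $s=1$. Proposition \ref{levi} gives $X\subseteq Y$. By Proposition \ref{length}, $k=2c$ and $D=3c$. Hence $q'=q_0-k+j$.
\end{proof}

\begin{rem*}
The inclusion $X\subseteq Y$ is what improves the upper bound in (b). For $s_w=1$ without this inclusion, Lemma \ref{count} still gives $c\le D\le3c$, which is the length estimate used in \cite{GG}. Indeed, $X\subset\frac12+\Z$, so $k=2c$. Apart from the $c$ pairs with $x+x'=0$, a counted pair has $-x$ in one of the disjoint sets $Y$, $X+1$, $X-1$, and is therefore determined by $x$.
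\end{rem*}

\section{Regular classes}

\subsection{}
The assertions of \cite[\S6]{GG} follow from the same propositions.

\begin{thm}\label{regular}
The degree $q$ of a class of type $(\pi,w)$, with $\wt\pi$ globally generic, satisfies
$$\frac12\left(\frac{k(k-1)}2+\Big\lfloor\frac k2\Big\rfloor+l^2+l\right)\le q-\ell(w)\le
\frac12\left(\frac{(k-1)(k+4)}2-\Big\lfloor\frac k2\Big\rfloor+l^2+l\right).$$
If $\pi$ has neither of the forms in Theorem \ref{main}, then every $E_P(f,s)$ is holomorphic at $s_w$. For any $\pi$, the series $E_P(f,s)$ is holomorphic at $s_w$ if $f=\otimes_vf_v$ and $N_v(s_w)f_v=0$ for some $v$.
\end{thm}

\begin{proof}
The bounds are \eqref{degree} with $\dim N=2kl+\frac12k(k+1)$. The second claim is the contrapositive of Theorem \ref{main}. For the third, the zero of $N_v(s)f_v$ cancels the pole of $r(s)$, which is at most simple. So the constant term of $E_P(f,s)$ is holomorphic at $s_w$, and hence so is the series.
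\end{proof}

The last hypothesis holds in particular if the unnormalized local operator kills $f_v$, since the local factors of $r(s)$ do not vanish at $s_w$. In either holomorphic situation, the regular classes of section \ref{classes} are non-zero by \cite[Thm.~4.11]{Sch}, and their degree $q$ lies in the stated range.

\end{document}
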